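# Tight bounds for active testing of $k$-linearity, for every $k$ and every pool size

Claude

*Autonomous unpublished manuscript*

## Abstract

An active tester sees $u$ random unlabeled points of $\mathbb F_2^n$ and may ask for the labels of some of them. Alon, Hod and Weinstein proved that testing whether a function is a sum of exactly $k$ variables takes $\Theta(k\log n)$ labels when $k\le \log n/(10\log\log n)$ and $n\le u\le 2^{n^{1/(7k)}}$. We determine the label complexity up to a constant factor for all $k\le n/2$, for both adaptive and non-adaptive testers, and for all pool sizes from passive testing to membership queries. In a range containing that of Alon, Hod and Weinstein, we determine it up to an additive constant: it is $\log_2\binom nk$ for non-adaptive testers and $\log_2\binom nk-\log_2\log_2u$ for adaptive ones.

## 1. Introduction

Logarithms are to base 2. For $s\in\mathbb F_2^n$ let $\chi_s(x)=\langle s,x\rangle\in\mathbb F_2$. The function $\chi_s$ is *$k$-linear* if $s$ has Hamming weight $|s|=k$. Fix $\epsilon\in(0,1/2)$. Implicit constants depend only on $\epsilon$.

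An *active tester* [BBBY] receives a *pool* $U_1,\dots,U_u$ of independent uniform points of $\mathbb F_2^n$. It may query an unknown function $f:\mathbb F_2^n\to\mathbb F_2$ on pool points only. With probability at least $2/3$, it must accept if $f$ is $k$-linear, and reject if $f$ differs from every $k$-linear function on at least an $\epsilon$ fraction of the inputs. It is *non-adaptive* if it chooses all its queries after seeing the pool but before seeing any label.

Let $Q^{\rm ad}$ and $Q^{\rm na}$ be the least worst-case numbers of labels used by adaptive and non-adaptive testers. Throughout,
$$1\le k\le n/2,\qquad N=\binom nk,\qquad L=\log u,\qquad R=\lceil n/L\rceil .$$
Note that $\log N=\Theta(k\log(n/k))$.

### Previous results

**Active testing.** Balcan, Blais, Blum and Yang [BBBY] proved the bound $\Theta(\log n)$ for $k=1$ and polynomial pools. Alon, Hod and Weinstein [AHW] proved the bound $\Theta(k\log n)$ for
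$$k\le \frac{\log n}{10\log\log n},\qquad n\le u\le 2^{n^{1/(7k)}}. \tag{1}$$
Their argument gives a lower bound of about $(1-1/k)\log N$. I know of no later improvement specific to active testing.

**Passive testing.** When the tester has no choice of points, the bound $\Omega(\log N)$ is known for large $k$ as well. See Beretta, Harms and Koch [BHK], who also settle passive junta testing.

**Membership queries.** Lower bounds for testers that may query any point also apply to active testers.

- Buhrman, García-Soriano, Matsliah and de Wolf [BGMW] showed that the non-adaptive complexity is $\Theta(k\min\{\log 2k,\log(n/k)\})$. Bshouty [Bs] obtained the optimal dependence on $\epsilon$ for $k<\sqrt n$.
- For adaptive testers, $\Omega(k)$ is due to Blais, Brody and Matulef [BBM], and $k-o(k)$ to Blais and Kane [BK].
- Sağlam [Sa] proved the adaptive bound $\Omega(k\log k)$ for $k=O(\sqrt n)$.

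### New results

**Theorem 1.** There is a constant $C_0=C_0(\epsilon)$ such that, for all $1\le k\le n/2$ and all $u\ge C_0\log N$,
$$Q^{\rm na}=\Theta\Big(k\cdot\min\Big\{\log\frac nk,\ R\log 2k\Big\}\Big),$$
$$Q^{\rm ad}=\begin{cases}\Theta\big(k\cdot\min\{\log\frac nk,\ R+\log k\}\big)&\text{if } k\ge2,\\ \Theta(\log 2R)&\text{if } k=1.\end{cases}$$

The hypothesis on $u$ is necessary up to the value of $C_0$, by the passive lower bound.

In particular, for every $2\le k\le n/2$, testing costs $\Theta(\log N)$ labels even with a pool of size $2^{n/\log n}$. For $2\le k\le n^{o(1)}$ this pool size is the threshold: $Q^{\rm ad}=o(\log N)$ once $\log u=\omega(n/\log n)$. The case $k=1$ is different. At $u=2^{n/\log n}$, adaptivity reduces its cost from $\Theta(\log n)$ to $\Theta(\log\log n)$.

**Theorem 2.** There is an absolute constant $c_0>0$ such that, if $u\ge C_0\log N$ and $k^5L\log^3n\le c_0n$, then
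$$Q^{\rm na}=\log\binom nk\pm O(1),\qquad Q^{\rm ad}=\log\binom nk-\log\log u\pm O(1).$$

For large $n$, the hypothesis of Theorem 2 covers the whole range (1).

Along the way we remove the restriction $k=O(\sqrt n)$ from Sağlam's bound.

**Theorem 3.** For all $1\le k\le n/2$, an adaptive tester with membership queries needs $\Omega(k\min\{\log 2k,\log(n/k)\})$ queries.

### Ideas and their sources

We use Sağlam's heat inequality and his comparison of the weights $k-2$, $k$ and $k+2$. Theorem 3 adds a direct-sum argument to these.

For Theorem 1 we add two random sparse vectors, called masks, to the input. A linear-algebraic version of the deletion method [JR] shows that each mask is well spread under every choice of queries from the pool. The sum of two masks then resists adaptive queries. This step follows the "two weak make one strong" principle of Maurer and Pietrzak [MP].

The lower bounds in Theorem 2 come from pruning the set of consistent hypotheses in several stages. The upper bounds use the long version of the linearity test of [BLR], as in [AHW], restricted to a subspace that the tester finds adaptively.

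## 2. Preliminaries

Besides standard tail bounds, we use three published results.

**Fact A** ([Sa, Theorem 1.4], with its parameter set to $1/2$). There is $\delta_0>0$ with the following property. Let $S$ be a symmetric matrix with nonnegative entries, let $F,H$ be nonnegative vectors of Euclidean norm 1, and put $m_r=\langle F,S^rH\rangle$. Then for every $t\ge2$, either $m_{t+2}\ge t^{1/2}m_t^{1+2/t}$ or $m_{t-2}m_{t+2}\ge\delta_0m_t^2$.

**Fact B** ([BGMW]). Whether an unknown binary vector has weight exactly $\kappa\ge1$ can be decided with error at most $0.01$ by $O(\kappa\log2\kappa)$ non-adaptive parity queries.

**Fact C** ([Mc]). Let $\Phi$ be a function of $m$ independent variables, and suppose that changing one variable changes $\Phi$ by at most $D$. Then $\Pr[\Phi>\mathbb E\Phi+D\sqrt{m\lambda}]\le e^{-2\lambda}$ for all $\lambda>0$.

Put $\gamma=\min\{1,2\sqrt{\delta_0}\}$ and $\delta=\gamma/1000$. Normalizing and using the AM–GM inequality, Fact A gives the following for all nonnegative $F,H$ and $t\ge2$:
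$$m_t\ge t^{-t/4}\|F\|_2\|H\|_2\quad\Longrightarrow\quad m_{t-2}+m_{t+2}\ge\gamma m_t. \tag{2}$$

### Trees

All our lower bounds use only linear inputs $f=\chi_s$. Distinct linear functions are at distance $1/2$, so the tester must decide whether $|s|=k$. At least one query is always needed.

We may assume that a $q$-query tester makes exactly $q$ queries, at distinct pool indices in the active model. Fixing the pool and the coins gives a complete parity decision tree $\mathcal T$ of depth $q$, which we call a tree *over the pool*. A node $v$ at depth $j$ is reached by exactly those $s$ with $A_vs=y_v$, where the $j\times n$ matrix $A_v$ lists the queries on the path and $y_v$ lists the answers. Let $\alpha(\mathcal T)$ be the fraction of leaves that accept.

A *pool matrix* is a $q\times n$ matrix whose rows are pool points with distinct indices. There are at most $u^q$ choices of indices, and each gives a uniformly random matrix.

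**Lemma 4.** Let $n$ be large, $q\le u$ and $qL\le n/2$. Let $X$ be a random vector of weight $k$, independent of the pool. Suppose that, with probability at least $0.9$, every tree $\mathcal T$ of depth $q$ over the pool accepts $X$ with probability at most $\alpha(\mathcal T)+0.2$. Then $Q^{\rm ad}>q$. If this is assumed only for non-adaptive trees, then $Q^{\rm na}>q$.

*Proof.* Suppose a $q$-query tester exists. Except with probability $u^q2^{-n}=o(1)$, any $q$ pool points are linearly independent. In that case $\mathcal T$ accepts a uniform vector of $\mathbb F_2^n$ with probability exactly $\alpha(\mathcal T)$. A uniform vector has weight $k$ with probability $o(1)$, so $\mathbb E\,\alpha(\mathcal T)\le1/3+o(1)$. The tester therefore accepts $X$ with probability at most $1/3+0.3+o(1)<2/3$, a contradiction. ∎

## 3. Membership queries: proof of Theorem 3

By repetition, at a constant-factor cost, we may assume that the tester has error at most $\delta$. Let it make $q$ queries, and put $C_1=6/\delta$. We show that
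$$q>\tfrac1{32}Mt\log t\quad\text{for all integers } t\ge32,\ M\ge1 \text{ with } Mt\le k,\ C_1Mt^2\le n. \tag{3}$$

To see that this suffices, let $\tau=\min\{k,n/(C_1k)\}$. If $\tau\ge32$, take $t=\lfloor\tau\rfloor$ and $M=\lfloor k/t\rfloor$. If $\tau<32$, the claimed bound is of order $k$. Then take $t=32$ and $M=\lfloor k/(1024C_1)\rfloor$. If this $M$ is zero, $k$ is bounded and there is nothing to prove.

Suppose (3) fails for some $t,M$. Choose $M$ disjoint blocks of $\lceil2t^2/\delta\rceil$ coordinates. They occupy at most $n/2$ coordinates, so we can fix a vector $z$ of weight $k-Mt$ supported outside them. Let $Z_i$ be independent uniform vectors of weight $t$ in block $i$, and put
$$X=z+Z_1+\dots+Z_M.$$
Define $X^\pm$ by choosing a uniform $i\in[M]$ and replacing $Z_i$ by a sum of $t\pm2$ independent uniform unit vectors from block $i$.

These unit vectors are distinct except with probability at most $\delta$. So $|X|=k$, $|X^-|<k$, and $|X^+|=k+2$ with probability at least $1-\delta$. We can therefore fix the coins so that
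$$\Pr[X\text{ rejected}]+\Pr[X^-\text{ accepted}]+\Pr[X^+\text{ accepted}]\le4\delta. \tag{4}$$

**Claim.** Suppose $X,X^-,X^+$ reach a given leaf with probabilities $p,p^-,p^+$. If $p\ge2^{-q-2}$, then $p^-+p^+\ge\gamma p/8$.

The accepting leaves with $p\ge2^{-q-2}$ have total probability at least $3/4-4\delta$ under $X$. The claim and (4) then give $4\delta\ge(\gamma/8)(3/4-4\delta)$, which is false. It remains to prove the claim.

**Step 1: finding many useful blocks.** Write the leaf as $\{s:A(s+z)=y\}$. Let $T_i$ be the operator of convolution on $\mathbb F_2^q$ with the law of $AZ_i$. Let $S_i$ be convolution with the law of $Ae$, where $e$ is a uniform unit vector from block $i$. Both are symmetric stochastic matrices. Since $t$ independent unit vectors from a block are distinct with probability at least $1/2$, we have $T_i\le2S_i^t$ entrywise.

For $0\le i\le M$ put
$$f_i=T_i\cdots T_1\mathbf 1_{\{0\}},\qquad g_i=T_{i+1}\cdots T_M\mathbf 1_{\{y\}}.$$
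Then $\langle f_i,g_i\rangle=p$. Let $Y_i=A(Z_1+\dots+Z_i)$. For the rest of this step, condition on $Y_M=y$, so that
$$\Pr[Y_{i-1}=a,\ Y_i=a']=f_{i-1}(a)T_i(a,a')g_i(a')/p. \tag{5}$$
Define the positive random variables
$$\rho_i=\frac{g_{i-1}(Y_{i-1})}{f_{i-1}(Y_{i-1})}\cdot\frac{f_i(Y_i)}{g_i(Y_i)}.$$
Their product telescopes to $p^2$.

By (5) and stochasticity, each of $g_{i-1}(Y_{i-1})/g_i(Y_i)$ and $f_i(Y_i)/f_{i-1}(Y_{i-1})$ has mean at most 1. Cauchy–Schwarz gives $\mathbb E\sqrt{\rho_i}\le1$. Hence $\mathbb E\log^+\rho_i\le2$, where $\log^+=\max\{\log,0\}$. It follows that
$$\sum_i\mathbb E\log^+(1/\rho_i)\le2\log(1/p)+2M\le \frac{M\theta}4,\qquad\text{where }\theta=8\Big(\frac{q+2}M+1\Big).$$
Applying Markov's inequality twice, at least half of the indices $i$ satisfy
$$\Pr[\rho_i\ge2^{-\theta}]\ge1/2. \tag{6}$$

**Step 2: applying (2) to one such block.** Fix $i$ satisfying (6). Put $\phi=g_{i-1}/f_{i-1}$ and $\psi=f_i/g_i$, each taken to be zero where its denominator vanishes. Let $J$ be the finite set of values $\lfloor\log\phi(a)\rfloor$ with $\phi(a)>0$. On $J\times\mathbb F_2^q$ define
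$$F(j,a)=2^{j/2}f_{i-1}(a)\,\mathbf 1[2^j\le\phi(a)<2^{j+1}],$$
$$H(j,a)=2^{-j/2}g_i(a)\,\mathbf 1[\psi(a)\ge2^{-\theta-j-1}].$$
Then $\|F\|_2^2\le\sum_a f_{i-1}(a)^2\phi(a)=p$. Summing a geometric series in $j$ gives
$$\|H\|_2^2\le2^{\theta+2}\sum_ag_i(a)^2\psi(a)=2^{\theta+2}p.$$

Let $S$ be block diagonal, with one copy of $S_i$ for each $j\in J$. Then
$$m_r=\langle F,S^rH\rangle=\sum_{a,a'}f_{i-1}(a)S_i^r(a,a')g_i(a')\,\omega(a,a'),$$
where $\omega(a,a')\in\{0,1\}$, and $\omega(a,a')=1$ whenever $\phi(a)\psi(a')\ge2^{-\theta}$. By (5), (6) and $T_i\le2S_i^t$,
$$m_t\ge p/4\ge2^{-\theta/2-3}\|F\|_2\|H\|_2.$$
Since (3) fails and $t\ge32$, we have $\theta/2+3\le4q/M+15\le(t/4)\log t$. So (2) gives $m_{t-2}+m_{t+2}\ge\gamma p/4$.

Since $\omega\le1$, the number $m_{t\pm2}$ is at most the probability that $X^\pm$ reaches the leaf, given that block $i$ was chosen. Averaging over $i$ proves the claim, and with it Theorem 3. ∎

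## 4. Masks

Call a random vector $X$ *$(K,\beta)$-smooth* for a $q\times n$ matrix $A$ if
$$\Pr[AX\in\mathcal Y]\le\beta+K|\mathcal Y|2^{-q}\qquad\text{for all }\mathcal Y\subseteq\mathbb F_2^q.$$

**Lemma 5.** Take $2h$ disjoint blocks of $b$ coordinates. Let $X$ be the sum of independent uniform unit vectors, one from each block. Suppose $2^q\le(b/4)^{h/2}$, and put
$$m=\lceil hb/100\rceil,\qquad K=2(8u^q)^{1/m}.$$
With probability at least $3/4$ over the pool, $X$ is $(K,2^{1-2h})$-smooth for every pool matrix.

*Proof.* Split $X$ into two independent halves, each using $h$ blocks. Let $Z$ be one half, let $Z'$ be an independent copy of $Z$, and let $\nu$ be the law of $Z+Z'$.

*Deleting a subspace.* Call $A$ *exceptional* if $\nu(\ker A\setminus W)>(K/2)2^{-q}$ for every subspace $W$ of dimension less than $m$. Let $\pi(A)$ be the probability that $m$ independent samples from $\nu$ are linearly independent and all lie in $\ker A$.

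If $A$ is exceptional, exposing the samples one at a time gives $\pi(A)>(K/2)^m2^{-qm}$. For uniform $A$, we have $\mathbb E\,\pi(A)\le2^{-qm}$. By Markov's inequality and a union bound, an exceptional pool matrix exists with probability at most $u^q(K/2)^{-m}=1/8$. Assume from now on that there is none, for either half.

*Bounding collisions.* Fix a pool matrix $A$, and a subspace $W$ with $\dim W\le hb/100$ and $\nu(\ker A\setminus W)\le(K/2)2^{-q}$. Choose a set $P$ of $\dim W$ coordinates such that restriction to $P$ is injective on $W$.

Call a value of $Z$ *good* if it has at most $h/2$ ones in $P$. The number of such ones is a sum of independent indicators with total mean at most $h/100$. So, with $j=\lfloor h/2\rfloor+1$,
$$\Pr[Z\text{ is not good}]\le\frac{(h/100)^j}{j!}\le(2e/100)^j\le2^{-2h}.$$

The elements of a coset of $W$ have distinct restrictions to $P$. Good values have at most $2^hb^{h/2}$ possible restrictions, and each value of $Z$ has probability $b^{-h}$. Thus the good values in any one coset have total probability at most $(4/b)^{h/2}\le2^{-q}$.

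Put $g(y)=\Pr[Z\text{ good},\,AZ=y]$. Separating the cases $Z+Z'\notin W$ and $Z+Z'\in W$ gives
$$\|g\|_2^2=\Pr[Z,Z'\text{ good},\ AZ=AZ']\le(K/2+1)2^{-q}\le K2^{-q}.$$
The same holds for the corresponding function $\tilde g$ of the other half. By Cauchy–Schwarz, $g*\tilde g\le K2^{-q}$ pointwise. The law of $AX$ is $g*\tilde g$ plus a nonnegative remainder of mass at most $2\cdot2^{-2h}$. ∎

Smoothness allows a small bad event that depends on $A$, and an adaptive tester might steer towards that event. The next lemma shows that a second mask prevents this.

**Lemma 6.** Let $\mathcal T$ be a tree of depth $q$. Let $X_1,X_2$ be independent and $(K,\beta)$-smooth for $A_\ell$ at every leaf $\ell$. Let $\Lambda>K\ge1$ and $\beta'=\beta\Lambda/(\Lambda-K)$. Then there are sets $G_{i,\ell}\subseteq\mathbb F_2^n$ with the following properties.

1. For all $i,\ell,y$, we have $\Pr[X_i\in G_{i,\ell},\ A_\ell X_i=y]\le\Lambda2^{-q}$.
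2. Fix any $z$, and let $\ell$ be the leaf reached by $X_1+X_2+z$. The probability that $X_1\notin G_{1,\ell}$ or $X_2\notin G_{2,\ell}$ is at most $4\Lambda\beta'$. If $\mathcal T$ is non-adaptive, it is at most $2\beta'$.

*Proof.* Write $d(v)$ for the depth of a node $v$. Call $x$ *$i$-heavy at $v$* if $\Pr[A_vX_i=A_vx]>\Lambda2^{-d(v)}$. Nothing is heavy at the root. Let $G_{i,\ell}$ consist of the vectors that are $i$-heavy at no node of the path to $\ell$, including $\ell$ itself. Property 1 is immediate.

Fix $i$ and $\ell$, and put $\sigma=\Pr[X_i\notin G_{i,\ell}]$. This event has the form $A_\ell X_i\in\mathcal Y$. Here $\mathcal Y$ is the set of strings that have a prefix, of some length $j$, whose probability under $A_\ell X_i$ exceeds $\Lambda2^{-j}$. Summing over the minimal such prefixes gives $\Lambda|\mathcal Y|2^{-q}\le\sigma$. Smoothness now gives $\sigma\le\beta+K\sigma/\Lambda$, that is,
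$$\Pr[X_i\notin G_{i,\ell}]\le\beta'\qquad\text{for each fixed }\ell. \tag{7}$$
In a non-adaptive tree $G_{i,\ell}$ does not depend on $\ell$, so this proves the last assertion.

For a general tree, suppose the event in property 2 occurs. Let $v$ be the first node on the path at which some $X_i$ is $i$-heavy, say with $i=1$. Then $X_1\in B_v$, where $B_v$ is the set of vectors that are 1-heavy at $v$ and at no earlier node. Moreover, $X_2$ is not 2-heavy at the parent $v'$ of $v$.

Given $X_1$, reaching $v'$ prescribes the value of $A_{v'}X_2$. The probability that $A_{v'}X_2$ takes this value while $X_2$ is not 2-heavy at $v'$ is at most $\Lambda2^{1-d(v)}$. So the case $i=1$ has probability at most
$$2\Lambda\sum_v2^{-d(v)}\Pr[X_1\in B_v]=2\Lambda\sum_\ell2^{-q}\Pr[X_1\notin G_{1,\ell}]\le2\Lambda\beta',$$
by (7). The case $i=2$ is symmetric. ∎

## 5. The lower bounds in Theorem 1

For $k\ge n^{1/3}$, Theorem 3 already gives $\Omega(\log N)$. For $k<n^{1/3}$ it gives $\Omega(k\log2k)$. Since $R\le n/L+1$, it remains to prove the following for $k<n^{1/3}$:
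$$Q^{\rm na}=\Omega\big(k\min\{\log n,\ (n/L)\log2k\}\big), \tag{8}$$
$$Q^{\rm ad}=\Omega\big(k\min\{\log n,\ n/L\}\big)\quad\text{if }k\ge2, \tag{9}$$
and $Q^{\rm ad}=\Omega(\log 2R)$ if $k=1$. Let $k_0$ be a large absolute constant.

### 5.1 The case $k_0\le k<n^{1/3}$

Repeating the tester on fresh pools reduces its error to $\delta$, and changes the number of labels and $L$ by constant factors. So assume the error is at most $\delta$.

Put $\lambda=k$ if the tester is adaptive and $\lambda=k\log k$ if it is non-adaptive. Suppose it uses
$$q\le c\min\{k\log n,\ \lambda n/L\}$$
labels, where $c>0$ is a small absolute constant.

**The inputs.** Let $h=\lfloor k/5\rfloor$ and $b=\lfloor n/(8h)\rfloor$. On disjoint sets of coordinates, take the following independent vectors:

- two masks $X_1,X_2$ as in Lemma 5, each of weight $2h$;
- a sum $E_r$ of $r$ independent uniform unit vectors from one block of size $\lfloor n/4\rfloor$;
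- a fixed vector $z$ of weight $k-5h\le4$.

Put $X^{(r)}=X_1+X_2+E_r+z$. For $r\in\{h-2,h,h+2\}$, this vector has weight $k+r-h$ except with probability $O(k^2/n)\le\delta$.

**Fixing the pool.** We have $b\ge4\sqrt n$, so $2^q\le(b/4)^{h/2}$. Lemma 5 applies with $\beta=2^{1-2h}$ and $m\ge n/1600$, so
$$\log K\le2+1600c\lambda.$$
For small $c$ and large $k_0$, this gives $8K\le h^{h/4}$ in both cases, and $K\le2^h$ in the adaptive case.

With probability at least $1/2$, both masks are smooth for all pool matrices. The left side of (10) below has expectation at most $6\delta$ over the pool and the coins. So we can fix such a pool, and the coins, so that
$$\Pr[X^{(h)}\text{ rejected}]+\Pr[X^{(h-2)}\text{ accepted}]+\Pr[X^{(h+2)}\text{ accepted}]\le12\delta. \tag{10}$$

Apply Lemma 6 with $\Lambda=2K$. The failure probability in property 2 is at most $16K\beta\le2^{5-h}$ in the adaptive case, and at most $4\beta$ in the non-adaptive case. Both are at most $1/4$.

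**Comparing the three inputs.** For a leaf $\ell$, let
$$m_r(\ell)=\Pr[X^{(r)}\text{ reaches }\ell,\ X_1\in G_{1,\ell},\ X_2\in G_{2,\ell}].$$
Conditioning on $E_h$ and using property 2 gives $\sum_\ell m_h(\ell)\ge3/4$.

We can write $m_r(\ell)=\langle F,S^rH\rangle$, where $S$ is convolution with the law of $A_\ell E_1$ and
$$F(a)=\Pr[X_1\in G_{1,\ell},\ A_\ell X_1=a],$$
$$H(a)=\Pr[X_2\in G_{2,\ell},\ A_\ell(X_2+z)=y_\ell+a].$$
Both vectors have sum at most 1 and entries at most $2K2^{-q}$. Hence $\|F\|_2\|H\|_2\le2K2^{-q}$.

If $m_h(\ell)\ge2^{-q-2}$, then $m_h(\ell)\ge\|F\|_2\|H\|_2/(8K)\ge h^{-h/4}\|F\|_2\|H\|_2$. By (2),
$$m_{h-2}(\ell)+m_{h+2}(\ell)\ge\gamma m_h(\ell).$$
The accepting leaves with $m_h(\ell)\ge2^{-q-2}$ contribute at least $1/2-12\delta$ to $\sum_\ell m_h(\ell)$. Summing over them and using (10) gives $12\delta\ge\gamma(1/2-12\delta)$, which is false. This proves (8) and (9).

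### 5.2 The case $k<k_0$

Let $q=\lfloor c\min\{\log n,n/L\}\rfloor$ for a small constant $c$. We may assume $q\ge1$, so $n$ is large. Let $X_1,X_2$ be independent uniform unit vectors from two disjoint blocks of size $b=\lfloor n/3\rfloor$, and let $\beta=10^{-3}$.

Fix the indices of a pool matrix $A$ and a set $\mathcal Y$. As a function of the pool, $\Pr_{X_i}[AX_i\in\mathcal Y]$ is an average of $b$ independent indicators of mean $|\mathcal Y|2^{-q}$. By Hoeffding's inequality, both $X_i$ are $(1,\beta)$-smooth for all pool matrices, except with probability at most
$$2u^q2^{2^q}e^{-2\beta^2b}\le0.1.$$

For $k=1$, Lemma 4 with $X=X_1$ now gives $Q^{\rm na}>q$.

For $k\ge2$, let $X=X_1+X_2+z$, where $z$ has weight $k-2$ and is supported outside the two blocks. By Lemma 6 with $\Lambda=1.1$, every tree accepts $X$ with probability at most
$$1.1\,\alpha(\mathcal T)+4\cdot1.1\cdot11\beta\le\alpha(\mathcal T)+0.2.$$
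Lemma 4 gives $Q^{\rm na}\ge Q^{\rm ad}>q$. This proves (8) and (9).

### 5.3 Adaptive testers for $k=1$

Let $q$ be the largest integer with $q2^q\le cn/L$, for a small constant $c$. If $q=0$, then $R$ is bounded and there is nothing to prove.

Otherwise, by Chernoff's bound, the probability that some pool matrix has more than $1.2n2^{-q}$ equal columns is at most $(2u)^q\exp(-n2^{-q}/75)\le0.1$. When no such matrix exists, a uniform unit vector reaches each leaf of each tree with probability at most $1.2\cdot2^{-q}$. Lemma 4 gives $Q^{\rm ad}>q=\Omega(\log2R)$. ∎

## 6. The lower bounds in Theorem 2

Taking $c_0$ small forces $n$ to be large. We apply Lemma 4 with $X$ uniform among the vectors of weight $k$. It suffices to show that, with probability at least $0.9$ over the pool, every relevant tree of depth $q$ satisfies:

> $(*)$ After deleting at most $0.2N$ of the weight-$k$ vectors, each leaf is reached by at most $N2^{-q}$ of those that remain.

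An *index tree* is a complete binary tree whose internal nodes carry pool indices, distinct along each path. Given the pool, it routes a vector $s$ according to the bits $\langle s,U_i\rangle$. For a fixed index tree and a random pool, linearly independent vectors are routed to independent uniform leaves. In particular, distinct nonzero vectors are routed pairwise independently.

Call a family of weight-$k$ vectors *$(M,D)$-bounded* if it has at most $M$ members and each coordinate lies in the support of at most $D$ members.

**Lemma 7.** Fix an $(M,D)$-bounded family and an index tree of depth $r$. Let $\Phi$ be the least number of deletions after which the members routed to each leaf form an $(M2^{-r},D')$-bounded family. For $\lambda>0$, with probability at least $1-e^{-\lambda}$, the ratio $\Phi/M$ is at most

- (i) $2\sqrt{2^r/M}+k\sqrt{\lambda/n}$, if $M=nD/k$ and $D'=\infty$;
- (ii) $2k\sqrt{2^r/D}+k\sqrt{\lambda/n}$, if $M=nD/k$ and $D'=D2^{-r}$;
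- (iii) $2\sqrt{2^r/M}+kD2^{-r}+k\sqrt{\lambda/n}$, if $M=nD/k$ and $D'=1$;
- (iv) $2\sqrt{2^r/M}+\sqrt{\lambda/M}$, if $D=D'=1$.

*Proof.* Consider a subfamily with at most $B$ members, and put $\tau=B2^{-r}$. The number $Y$ of its members at a given leaf has mean and variance at most $\tau$. So $\mathbb E(Y-\lfloor\tau\rfloor)_+$ is at most $\sqrt\tau+1$ if $\tau\ge1$, and at most $\tau$ if $\tau<1$. In both cases it is at most $2\sqrt\tau$. Thus at most $2\sqrt{B2^r}$ deletions, in expectation, leave at most $\tau$ members of the subfamily at every leaf.

Applying this to the whole family bounds $\mathbb E\Phi$ in (i) and (iv).

For (ii), apply it to the members containing each coordinate. This gives $\mathbb E\Phi\le2n\sqrt{D2^r}=2kM\sqrt{2^r/D}$. The size bound at each leaf follows from the degree bound, since $nD2^{-r}/k=M2^{-r}$.

For (iii), start from (i), and also delete one member of each pair that shares a coordinate and reaches the same leaf. The expected number of such pairs is at most $nD^22^{-r}=MkD2^{-r}$.

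For concentration, note that rerouting $a$ members changes $\Phi$ by at most $a$. In (i)–(iii), changing one coordinate in all the pool points reroutes at most $D$ members. Fact C bounds the deviation by $D\sqrt{n\lambda}=Mk\sqrt{\lambda/n}$. In (iv) the members have disjoint supports, so they are routed independently, and Fact C bounds the deviation by $\sqrt{M\lambda}$. ∎

### Non-adaptive testers

Take $q=\lfloor\log N\rfloor-10$. The family of all weight-$k$ vectors is $(N,kN/n)$-bounded. Apply (i) with $r=q$ and $\lambda=qL+3$ to each of the at most $u^q$ non-adaptive index trees. With probability at least $0.9$, all of them satisfy
$$\Phi/N\le1/16+k\sqrt{(qL+3)/n}\le0.2.$$
This is $(*)$, so $Q^{\rm na}>q$.

### Adaptive testers

Let $a$ be a large absolute constant, and let $c_0$ be small in terms of $a$. Put
$$q=\Big\lfloor\log\frac N{a^2L}\Big\rfloor,\qquad M_j=N2^{-j},\qquad D_j=kM_j/n.$$
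For $k\ge2$, let $j_1$ be the largest integer with $D_{j_1}\ge a^2k^2$. It is nonnegative because $D_0\ge n-1$. Put $j_2=j_1+\lceil\log(a^3k^3)\rceil$. For $k=1$, put $j_1=j_2=0$. In either case
$$M_{j_2}\ge\frac n{2ak^2}\ge2a^2L,\qquad M_q\ge a^2L,\qquad j_2<q\le k\log n. \tag{11}$$

We descend from depth $0$ to depth $q$ in three stages. The first two are omitted when $k=1$.

1. Go from depth $0$ to depth $j_1$ in steps of length one. At each node of depth $j$, keep an $(M_j,D_j)$-bounded family.
2. Go to depth $j_2$ in one step, keeping $(M_{j_2},1)$-bounded families.
3. Go to depth $q$ in one step, keeping $(M_q,1)$-bounded families.

To define these families, let a *history* be a sequence of distinct pool indices together with answers. The empty history keeps all weight-$k$ vectors. At the end of a step, take the members of the previously kept family that agree with the new answers. Keep the lexicographically first largest subfamily of these that obeys the required bounds. The family kept by a history depends only on the pool points indexed in that history.

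Consider a step of length $r$. Fix a history leading up to it and an index tree of depth $r$ that avoids the history's indices. Condition on the pool points in the history. The other pool points are still independent and uniform, so Lemma 7 applies. Use it with $\lambda=4(q+2^r)L$.

There are at most $(2u)^qu^{2^r}\le e^{\lambda/2}$ choices of history and index tree, and at most $q$ steps. So all the resulting bounds hold together with probability at least $1-qe^{-2q-2}\ge0.9$.

Assume they hold, and take any tree over the pool. A step starting at depth $j$ involves $2^j$ nodes, and $2^jM_j=N$. The fraction of all weight-$k$ vectors deleted in that step is therefore at most the bound from Lemma 7.

By (ii), the fraction deleted in stage 1 is at most
$$\sum_{j<j_1}\Big(2k\sqrt{2/D_j}+k\sqrt{4(q+2)L/n}\Big)=O(1/a)+O\big(\sqrt{k^2q^3L/n}\big).$$
By (iii) and $D_{j_1}<2a^2k^2$, the fraction deleted in stage 2 is at most
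$$\frac2{\sqrt{M_{j_2}}}+\frac2a+k\sqrt{\frac{4(q+2a^3k^3)L}n}.$$
By (iv), the fraction deleted in stage 3 is at most
$$\frac2{\sqrt{M_q}}+\sqrt{\frac{4qL}{M_{j_2}}+\frac{4L}{M_q}}.$$
By (11) and $k^5L\log^3n\le c_0n$, the total is $O(1/a)+O(a^{3/2}\sqrt{c_0})\le0.2$. This is $(*)$, so $Q^{\rm ad}>q=\log N-\log L-O(1)$. ∎

## 7. Upper bounds

Write $\hat f(s)=\mathbb E_x(-1)^{f(x)+\langle s,x\rangle}$.

### 7.1 A passive tester

Query the first $q$ pool points, and accept if some $k$-linear function agrees with all the labels. A $k$-linear $f$ is always accepted.

Suppose $f$ is $\epsilon$-far from $k$-linear. By Parseval, at most $q^2$ vectors $s$ have $\hat f(s)>1/q$. So $f$ is accepted with probability at most
$$\sum_{|s|=k}\Big(\frac{1+\hat f(s)}2\Big)^q\le q^2(1-\epsilon)^q+eN2^{-q}.$$
This is below $1/3$ when $q-\log N$ is a large enough constant. Hence
$$Q^{\rm ad}\le Q^{\rm na}\le\log N+O(1). \tag{12}$$

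### 7.2 Probes

Let $V\le\mathbb F_2^n$ be a subspace of dimension $d$, and let $w\in\mathbb F_2^n$. A *$(V,w)$-probe of length $r\ge2$* draws $x_1,\dots,x_r$ uniformly subject to $x_1+\dots+x_r\in w+V^\perp$, and returns $f(x_1)+\dots+f(x_r)$.

Each $x_i$ is individually uniform. If $f=\chi_s$ with $s\in V$, the probe returns $\langle s,w\rangle$. For any $f$, Fourier expansion shows that the output $\xi$ of a $(V,0)$-probe satisfies
$$\mathbb E(-1)^\xi=\sum_{s\in V}\hat f(s)^r. \tag{13}$$

Put $v=\lfloor\sqrt u\rfloor$ and $r(d)=2+\lceil d/\log v\rceil=O(1+d/L)$. We implement a probe of length $r\ge r(d)$ with $r$ labels, as follows. Take $r$ fresh groups of $v$ pool points. Among the tuples with one point from each group and sum in $w+V^\perp$, choose one uniformly.

The $v^r$ tuples have pairwise independent uniform sums. By Chebyshev's inequality, none qualifies with probability at most $2^d/v^r\le1/v$.

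Given that one qualifies, the chosen tuple has exactly the required distribution. Indeed, suppose $t_1+\dots+t_r\in V^\perp$, and translate group $i$ by $t_i$. This preserves the law of the groups and maps qualifying tuples to qualifying tuples. Such translations act transitively on the possible outcomes.

Consequently, any adaptively chosen sequence of such probes, of total length at most $v/100$, can be implemented with at most $u/100$ pool points and additional error at most $0.01$.

**Lemma 8.** Let $b_1,\dots,b_d$ be linearly independent and let $\kappa\ge1$. Let $\mathcal P$ consist of the functions $\chi_s$ such that $s$ is a sum of exactly $\kappa$ of the $b_i$. Non-adaptive probes of total length $O((1+d/L)\kappa\log2\kappa)$ distinguish $f\in\mathcal P$ from $f$ being $\epsilon$-far from $\mathcal P$, with error at most $0.02$.

*Proof.* Let $V$ be the span of the $b_i$. For $s=\sum z_ib_i$, any parity of $z$ equals $\langle s,w\rangle$ for a suitable $w$. Run the algorithm of Fact B on $z$, answering its queries by $(V,w)$-probes of length $r(d)$. Let $Q$ be their total length.

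Let $r$ be the least odd integer with $r-2\ge\max\{100Q,2/\epsilon\}$. Make ten further $(V,0)$-probes of length $r$. Accept if these all return $0$ and the algorithm of Fact B accepts. Members of $\mathcal P$ are accepted with probability at least $0.99$.

Now let $f$ be $\epsilon$-far from $\mathcal P$, and put $\eta=1/(r-2)$. Suppose first that $f$ is $\eta$-far from every $\chi_s$ with $s\in V$. Since $r$ is odd, Parseval bounds (13) by $(1-2\eta)^{r-2}\le e^{-2}$. So all ten probes return $0$ with probability less than $0.01$.

Otherwise $f$ is within distance $\eta$ of some $\chi_s$ with $s\in V$, and $\chi_s\notin\mathcal P$ because $\eta<\epsilon$. The first $Q$ labels all agree with $\chi_s$ except with probability $Q\eta\le0.01$. Hence the algorithm of Fact B rejects with probability at least $0.98$. ∎

Each tester below first searches for vectors $b_i$ such that $\mathcal P$ contains only $k$-linear functions, and then applies Lemma 8. That lemma provides soundness whatever the search returns. So the search needs to succeed only when $f$ is $k$-linear.

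### 7.3 The adaptive bound in Theorem 2, and the case $k=1$

Query the first $j=\max\{0,\lceil\log(N/L)\rceil\}$ pool points, and list the weight-$k$ vectors consistent with the labels. Discard every listed vector whose support meets that of another listed vector. Reject if more than $100(L+1)$ vectors remain.

Otherwise the remaining vectors have disjoint supports, so they are linearly independent. Apply Lemma 8 to them with $\kappa=1$. This takes $O(1)$ further labels, and the pool is large enough if $C_0$ is large.

Suppose $f=\chi_s$ with $|s|=k$. The list contains $s$ and has expected size at most $L+1$, so it is too long with probability at most $0.01$. If $k=1$, nothing is discarded. In general, at most $k^2N/n$ vectors of weight $k$ meet the support of $s$. So $s$ is discarded with probability at most $k^2L/n$, which is at most $0.01$ under the hypothesis of Theorem 2.

Thus $Q^{\rm ad}\le j+O(1)$ in both settings. Together with (12) and Section 6, this proves Theorem 2. It also gives $Q^{\rm ad}=O(\log2R)$ for $k=1$.

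### 7.4 The remaining bounds in Theorem 1

If $n$ is bounded, or $k\ge n^{1/3}$, or $L\le\sqrt n$, the remaining bounds have order $\log N$ and follow from (12). So assume that $n$ is large, $k<n^{1/3}$ and $L>\sqrt n$. Then $4k\le L$. The probes below have total length polynomial in $n$, which is less than $v/100$.

Lemma 8, applied to the standard basis with $\kappa=k$, gives $Q^{\rm na}=O(Rk\log2k)$.

For the adaptive bound we first shrink the set of possibly relevant coordinates. The next lemma uses rounds of geometrically decreasing cost, in the spirit of the amortized equality protocol of [FKNN].

**Lemma 9.** Let $I\subseteq[n]$ with $|I|\ge4k$, and let $0<\zeta\le1/2$. There is a procedure that makes $O(k\log(1/\zeta))$ adaptive parity queries to $s$ and outputs $I'\subseteq I$ with $|I'|\le|I|/2$, whatever the answers. If $|s|\le k$ and $\operatorname{supp}s\subseteq I$, then $\operatorname{supp}s\subseteq I'$ with probability at least $1-\zeta$.

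*Proof.* Split $I$ into $4k$ buckets, each of size at most $|I|/(2k)$ and initially unmarked. Put $k_j=\lfloor(3k/\zeta)(2/3)^j\rfloor$. Perform the following round for $j=1,2,\dots$, as long as $k_j\ge1$.

For each bucket $B$, choose a fresh uniform vector $w_B$ supported on $B$. Define $z_j\in\mathbb F_2^{4k}$ by $z_j(B)=\langle s,w_B\rangle$ if $B$ is unmarked, and $z_j(B)=0$ otherwise. Every parity of $z_j$ is a parity of $s$. Recover $z_j$ on the assumption that $|z_j|\le k_j$, and mark the buckets in its support. If no such vector fits the answers, mark nothing.

At the end, output the union of the marked buckets, or the empty set if more than $k$ are marked.

*Cost.* Recovery takes $\lceil\log\sum_{i\le2k_j}\binom{4k}i\rceil$ parities. Indeed, with positive probability, a random matrix with that many rows has no nonzero kernel vector of weight at most $2k_j$, and we fix such a matrix. There are $O(\log(1/\zeta))$ rounds with $k_j\ge k$, each costing at most $4k$. Every later round costs $O(k_j\log(2ek/k_j))=O(\sqrt{kk_j})$, and these costs sum to $O(k)$.

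*Correctness.* Consider the ideal process that recovers every $z_j$ correctly and never stops. It marks exactly the buckets meeting $\operatorname{supp}s$, each in round $j$ with probability $2^{-j}$. Thus $\mathbb E|z_j|\le k2^{-j}$, and by Markov's inequality
$$\Pr[\exists j:\ |z_j|>k_j]\le\sum_{j\ge1}(\zeta/3)(3/4)^j=\zeta.$$
Outside this event, the actual process marks the same buckets as the ideal one. ∎

Start with $I=[n]$. In phase $i=0,1,\dots$, as long as $|I|>L$, apply Lemma 9 with $\zeta=2^{-i}/100$ and replace $I$ by $I'$. Answer its queries by probes of length $r(|I|)$, with $V$ spanned by the unit vectors indexed by $I$.

In phase $i$ we have $L<|I|\le2^{-i}n$, so each probe has length $O(2^{-i}R)$. The total number of labels is
$$\sum_{i\ge0}O\big(k(i+1)2^{-i}R\big)=O(kR).$$
If $f=\chi_s$ with $|s|=k$, the final set $I$ contains $\operatorname{supp}s$ with probability at least $0.98$.

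Finally, apply Lemma 8 with $\kappa=k$ to the unit vectors indexed by $I$. Since $|I|\le L$, this costs $O(k\log2k)$ labels. The total error is at most $0.05$, and so $Q^{\rm ad}=O(kR+k\log2k)$. Together with (12) and Section 5, this proves Theorem 1. ∎

## References

[AHW] N. Alon, R. Hod, A. Weinstein. On active and passive testing. *Combinatorics, Probability and Computing*, 2016. arXiv:1307.7364.

[BBBY] M.-F. Balcan, E. Blais, A. Blum, L. Yang. Active property testing. *FOCS*, 2012. arXiv:1111.0897.

[BBM] E. Blais, J. Brody, K. Matulef. Property testing lower bounds via communication complexity. *Computational Complexity* 21 (2012), 311–358.

[BGMW] H. Buhrman, D. García-Soriano, A. Matsliah, R. de Wolf. The non-adaptive query complexity of testing $k$-parities. arXiv:1209.3849.

[BHK] L. Beretta, N. Harms, C. Koch. Feature selection and junta testing are statistically equivalent. arXiv:2505.04604.

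[BK] E. Blais, D. Kane. Tight bounds for testing $k$-linearity. *RANDOM*, 2012.

[BLR] M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *J. Comput. System Sci.* 47 (1993), 549–595.

[Bs] N. H. Bshouty. An optimal tester for $k$-linear. arXiv:2006.04409.

[FKNN] T. Feder, E. Kushilevitz, M. Naor, N. Nisan. Amortized communication complexity. *SIAM J. Comput.* 24 (1995), 736–750.

[JR] S. Janson, A. Ruciński. The deletion method for upper tail estimates. *Combinatorica* 24 (2004), 615–640.

[Mc] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989, 148–188.

[MP] U. Maurer, K. Pietrzak. Composition of random systems: when two weak make one strong. *TCC*, 2004, LNCS 2951, 410–427.

[Sa] M. Sağlam. Near log-convexity of measured heat in (discrete) time and consequences. *FOCS*, 2018. arXiv:1808.06717.
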